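\documentclass[reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\allowdisplaybreaks

\begin{document}

\title[Convergence rates for the Dean--Kawasaki equation]{Optimal Convergence Rates for the Dean--Kawasaki Equation with Correlated Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

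\begin{abstract}
We determine how fast generalised Dean--Kawasaki equations with correlated noise converge to equilibrium. For strictly positive Dirichlet data the convergence is exponential for every porous medium exponent, which improves the polynomial rate of Popat and Wu. The flux need not be monotone, and the noise may be degenerate or large. The result also covers fast diffusion, and it holds on the torus, including for square-root noise. For zero Dirichlet data, non-degenerate noise and the coefficients $(\rho^m,\rho^{m/2})$, the mean mass decays exactly like $t^{-1/(m-2)}$ if $m>2$ and exponentially if $m=2$. Solutions vanish in finite time if $1<m<2$, and there is no non-zero solution if $m=1$. The main new tool is a bounded change of measure under which kinetic solutions almost satisfy the deterministic entropy inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

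\section{Introduction}

We study the convergence to equilibrium of non-negative solutions of
\begin{equation}\label{spde}
\partial_t\rho=\Delta\Phi(\rho)-\nabla\cdot\big(\sigma(\rho)\circ\dot\xi^F+\nu(\rho)\big)\quad\text{in }U\times(0,\infty),\qquad \rho(0)=\rho_0,
\end{equation}
where $\xi^F$ is a spatially correlated Wiener process. There are three settings.
\begin{itemize}
\item[(D)] $U\subset\R^d$ is a bounded $C^2$ domain, and $\Phi(\rho)=\rho_b$ on $\partial U$ for a Lipschitz function $\rho_b>0$.
\item[(P)] $U=\R^d/\mathbb Z^d$, and the solutions have a fixed mass $b>0$.
\item[(A)] $U$ is as in (D), and the boundary is absorbing: $\rho_b=0$.
\end{itemize}
The model case, which describes the fluctuating hydrodynamics of zero-range processes, is
\begin{equation}\label{model}
\Phi(\xi)=\xi^m,\qquad\sigma(\xi)=\xi^{m/2},\qquad m\ge1 .
\end{equation}
For $m=1$ it is the classical Dean--Kawasaki equation.

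Popat and Wu \cite[Theorem 1.2, Corollary 1.3]{PW} proved ergodicity under Dirichlet conditions. They assume that the noise is non-degenerate, that $\sigma\sigma'$ and all components of $\nu$ are non-decreasing, and that $(\Phi,\nu)$ is coercive with an exponent $q_0+1$. Their general rate is $t^{-1/q_0}$. For \eqref{model} with $\nu=0$ this is $t^{-1/(m-1)}$, and they obtain an exponential rate for $m=1$ and $m=2$. They also explain why their method cannot work on the torus. We find the true rates, and we show that none of these structural conditions is needed in (D) or (P).

\subsection{Main results}
Solutions are stochastic kinetic solutions (Definition \ref{def:sol}). The hypotheses are listed in Section \ref{sec:prelim}; the exponent $m>0$ there describes the growth of $\Phi$ at infinity. Let $\cX$ be the set of non-negative functions in $L^1(U)$, with mass $b$ in (P), and let $\mathcal W_1$ be the Wasserstein distance for the $L^1$ norm. We fix
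\[
p=(m+2)(d+1)+1 .
\]

\begin{theorem}\label{thm:main}
Consider (D) or (P), under Assumptions \ref{as:noise} and \ref{as:coef}. There are $c,C>0$ such that any two solutions with the same noise and with deterministic initial data in $L^p$ satisfy, for $t\ge0$,
\begin{equation}\label{main1}
\E\|\rho_1(t)-\rho_2(t)\|_1\le Ce^{-ct}\big(\mathcal N(\rho_{1,0})+\mathcal N(\rho_{2,0})\big)\|\rho_{1,0}-\rho_{2,0}\|_1 .
\end{equation}
Here $\mathcal N(\rho)$ equals $1$ if $m>1$, $1+\|\rho\|_p$ if $m=1$, and $\exp(\|\rho\|_p^{1-m})$ if $m<1$.

If strong solutions exist for bounded initial data, then the associated semigroup $(P_t)$ on $\cX$ has a unique invariant probability measure $\mu$, and for $t\ge1$ and $\rho_0\in\cX$,
\begin{equation}\label{main2}
\mathcal W_1\big(P_t(\rho_0,\cdot),\mu\big)\le Ce^{-ct}\times
\begin{cases}1,&m>1,\\ 1+\|\rho_0\|_2^2,&m=1,\\ \exp(\|\rho_0\|_p^{1-m}),&m<1.\end{cases}
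\end{equation}
\end{theorem}

Here ``strong'' means adapted to the noise. We do not reprove existence. It is provided, under the growth conditions of those papers, by \cite[Theorem 1.1]{FG} in (P) and by \cite{Pop} in (D). The conditions on the coefficients in \cite{PW} imply ours. In general the decay in \eqref{main2} is not faster than exponential, and for $m=1$ it is not uniform in $\rho_0$; see Remark \ref{rem:sharp}.

In (A) the equilibrium is $\delta_0$, and the $\mathcal W_1$ distance to it is the mean mass. The rate is decided by the behaviour near zero of
\[
A=\Phi+\Psi+|\nu|,\qquad\text{where }\Psi(\xi)=\int_0^\xi\sigma'(\eta)^2\,d\eta\ \text{ and }\ \nu(0)=0 .
\]

\begin{theorem}\label{thm:abs}
Consider (A), under Assumptions \ref{as:noise} and \ref{as:coef}. Let $\rho$ be a solution with deterministic initial datum $\rho_0$. In (i)--(iii), suppose also that Assumption \ref{as:abs} holds and that $A(\xi)\ge c\,\xi^{1+\theta}$ on $[0,1]$. Put $t_0=1$ if $m>1$, and $t_0=C\log(2+\|\rho_0\|_1)$ if $m=1$.
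\begin{enumerate}
\item[(i)] If $\theta>0$, then $\E\|\rho(t)\|_1\le Ct^{-1/\theta}$ for $t\ge t_0$. If $A(\xi)\asymp\xi^{1+\theta}$ on $[0,1]$ and $\rho_0\neq0$, then $\E\|\rho(t)\|_1\ge c(\rho_0)t^{-1/\theta}$ for $t\ge1$.
\item[(ii)] If $\theta=0$, then $\E\|\rho(t)\|_1\le Ce^{-ct}$ for $t\ge t_0$. If $A\asymp\Phi+\Psi\asymp\xi$ on $[0,1]$ and $\rho_0\ne0$, then $\E\|\rho(t)\|_1\ge c(\rho_0)e^{-C(\rho_0)t}$.
\item[(iii)] If $\theta<0$ and $m>1$, then $\rho$ vanishes in finite time, and $\PP(\rho(t)\ne0)\le Ce^{-ct}$ uniformly in $\rho_0$.
\item[(iv)] If $\sigma(\xi)=\sqrt\xi$ and $\inf F_1>0$, then $\rho\equiv0$. Thus no solution exists for $\rho_0\ne0$.
\end{enumerate}
\end{theorem}

For \eqref{model} with $m>1$ and $\nu=0$ we have $\theta=m-2$. With non-degenerate noise, the two theorems give the following classification.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|cccc}
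&$m=1$&$1<m<2$&$m=2$&$m>2$\\\hline
bound in \cite{PW}&$e^{-ct}$&$t^{-1/(m-1)}$&$e^{-ct}$&$t^{-1/(m-1)}$\\
(D) and (P)&$e^{-ct}$&$e^{-ct}$&$e^{-ct}$&$e^{-ct}$\\
(A)&only $\rho\equiv0$&extinction&$e^{-ct}$&$\asymp t^{-1/(m-2)}$
\end{tabular}
\end{center}
By (iv), the case $\sigma(\xi)=\sqrt\xi$, $\rho_b=0$ has to be removed from the existence statement \cite[Theorem 2.5]{PW}.

\subsection{Key ideas and technical comments}
The distance $\|\rho_1(t)-\rho_2(t)\|_1$ never increases. To prove Theorem \ref{thm:main}, we show that with positive probability it loses a fixed proportion of its value in a fixed time.

\textbf{Switching off the noise.} The equation is degenerate or singular at $\rho=0$, so we first move the solutions away from zero. The entropy balance contains an It\^o correction which is not small. We tilt the Brownian increments over short intervals so as to reduce their variance. After two Gaussian integrations by parts, the mean of the entropy martingale is seen to cancel almost all of the correction. This needs only $C^1$ noise coefficients and no Wong--Zakai theorem. A De Giorgi iteration then confines both solutions to a compact subset of $(0,\infty)$ for a short time, with positive probability.

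\textbf{Strict contraction.} While they are confined, the normalised difference $v$ satisfies an $H^{-1}$ estimate which prevents concentration. If $\|v\|_1$ loses at most $\delta$, then $\log(1+|v|/\delta)$ has Dirichlet energy $O(\log(1/\delta))$. The Poincar\'e inequality requires energy of order $\log^2(1/\delta)$. No spatial weight is used, so the argument works on the torus.

\textbf{The absorbing case.} Here we use the exponential weight of \cite{PW}, and we keep the dissipation coming from $\Psi$, as in their Corollary 3.8. Extinction follows by showing that a small mass sits mostly at small densities. The lower bounds come from the equation for $\rho\wedge k$, with $k$ chosen according to $t$.

\subsection{Comments on the literature}\

\textbf{Well-posedness.} The solution concept and the pathwise contraction are due to Fehrman and Gess \cite{FG}, and were adapted to Dirichlet conditions by Popat \cite{Pop}. For square-root noise and Neumann conditions, Fehrman \cite{Feh} used an $H^{-1}$ estimate to show that non-zero solutions are positive almost everywhere. Lemma \ref{lem:root} is an analogue of that result. Theorem \ref{thm:abs}(iv) parallels non-existence for very fast diffusion \cite{Vaz}.

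\textbf{Long-time behaviour.} On the torus, Fehrman, Gess and Gvalani \cite{FGG} proved mixing, without a rate, for It\^o noise with a regular coefficient. The idea of combining pathwise contraction with closeness to the deterministic dynamics is taken from their work. The weighted method of \cite{PW} goes back to \cite{DGT,DZZ}. Spatially homogeneous noise is treated in \cite{GS}, and divergence-free transport noise in \cite{GGM}. For linear gradient noise, extinction was proved in \cite{Tur} for fast diffusion and in \cite{Hen} for the one-dimensional porous medium equation.

\textbf{Methods.} Proposition \ref{prop:tilt} replaces a support theorem in the sense of \cite{SV}. The stochastic De Giorgi iteration follows \cite{HWW,DG}. The logarithmic estimate is in the tradition of Nash and Moser \cite{Nash,Mos}, and the last step is the weak Harris argument of \cite{HMS}.

\subsection{Structure of the paper}
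Section \ref{sec:prelim} contains the definitions and the basic identities. Strict contraction is proved in Section \ref{sec:strict}, and the two theorems in Section \ref{sec:erg}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We work on a stochastic basis satisfying the usual conditions, with independent $d$-dimensional Brownian motions $B_k$. An integral without a domain is taken over $U$, and $\|\cdot\|_r$ is the norm of $L^r(U)$. The constants $c,C>0$ may depend on the setting, the coefficients and the noise. They do not depend on the solution unless this is indicated. We write $f\asymp g$ if $cg\le f\le Cg$.

In (D), let $b$ and $b_+$ be the minimum and the maximum of $\Phi^{-1}(\rho_b)$, and let $\bar\rho:\bar U\to[b,b_+]$ be a Lipschitz extension of this function. In (P) we put $\bar\rho=b_+=b$ and read $H^1_0$ as $H^1$. In (A) we put $\bar\rho=b_+=b=0$. With $\kappa=1/(d+1)$, the Sobolev inequality reads
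\begin{equation}\label{sob}
\|u\|_{2/(1-\kappa)}\le C(\|\nabla u\|_2+\|u\|_2).
\end{equation}
The last term can be omitted if $u\in H^1_0$ in (D) or (A), and if $u$ vanishes on half of the torus in (P).

Fix a smooth non-decreasing $\phi$ with $\phi=0$ on $(-\infty,\frac12]$ and $\phi=1$ on $[1,\infty)$. The velocity cutoffs are $\phi_\beta=\phi(\cdot/\beta)$ and $\zeta_M=1-\phi(\cdot-M)$. The spatial cutoff is $\iota_\gamma=1\wedge\gamma^{-1}\operatorname{dist}(\cdot,\partial U)$, with $\iota_\gamma=1$ in (P). By Hardy's inequality,
\begin{equation}\label{hardy}
\|u\nabla\iota_\gamma\|_2\le C\|\nabla u\|_2\quad\text{and}\quad\lim_{\gamma\to0}\|u\nabla\iota_\gamma\|_2=0\qquad\text{for }u\in H^1_0 .
\end{equation}

\subsection{Setup and kinetic formulation}
The noise is $\xi^F=\sum_kf_kB_k$, with $f_k\in C^1(U)$.

\begin{assumption}\label{as:noise}
The functions $F_1=\sum_kf_k^2$, $F_2=\frac12\nabla F_1$, $F_3=\sum_k|\nabla f_k|^2$ and $\nabla\cdot F_2$ are bounded.
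\end{assumption}

We abbreviate $n_k=f_k\sigma'(\rho)\nabla\rho+\sigma(\rho)\nabla f_k$ and
\begin{align*}
J&=\Phi'(\rho)\nabla\rho+\tfrac12\textstyle\sum_kf_k\sigma'(\rho)n_k=\big(\Phi'(\rho)+\tfrac12F_1\sigma'(\rho)^2\big)\nabla\rho+\tfrac12(\sigma\sigma')(\rho)F_2,\\
\Xi&=\tfrac12\textstyle\sum_k\sigma(\rho)\nabla f_k\cdot n_k=\tfrac12(\sigma\sigma')(\rho)\nabla\rho\cdot F_2+\tfrac12\sigma(\rho)^2F_3 .
\end{align*}

\begin{definition}\label{def:sol}
A \emph{solution} is a predictable process $\rho$ with continuous paths in $\cX$ and $\E\|\rho_0\|_1<\infty$, together with a predictable, locally finite random measure $q\ge0$ on $U\times(0,\infty)\times[0,\infty)$, such that the following hold for every $T$.
\begin{enumerate}
\item $\rho$, $\nu(\rho)$ and $\sigma(\rho)^2$ belong to $L^1(\Omega\times U\times[0,T])$.
\item $((\rho\wedge k)\vee k^{-1})-((\bar\rho\wedge k)\vee k^{-1})\in L^2(\Omega\times[0,T];H^1_0)$ for every $k\ge1$.
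\item $q\ge\delta_0(\xi-\rho)\Phi'(\xi)|\nabla\rho|^2$.
\item $\E\,q(U\times[M,M+1]\times[0,T])\to0$ as $M\to\infty$.
\item For $\chi=\one_{\{0<\xi<\rho\}}$ and every $\psi\in C_c^\infty(U\times(0,\infty))$,
\begin{multline}\label{kin}
d\iint\chi\psi\,d\xi\,dx=\int\Big(-J\cdot(\nabla_x\psi)(x,\rho)+\Xi\,(\partial_\xi\psi)(x,\rho)-\psi(x,\rho)\nabla\cdot\nu(\rho)\Big)dt\\
-\int\partial_\xi\psi\,dq-\sum_k\int\psi(x,\rho)n_k\cdot dB_k .
\end{multline}
\item $\liminf_{\beta\to0}\beta^{-1}\E\,q(O\times[\beta/2,\beta]\times[0,T])=0$, where $O=U$ in (D) and (P), and $O$ is any compact subset of $U$ in (A).
\end{enumerate}
\end{definition}

Conditions (1)--(5) are the definition used in \cite{FG,Pop,PW}. Condition (6) says that no mass is created on $\{\rho=0\}$. In those papers it is stated as a property of solutions; see \cite[Section 4]{FG} and \cite[Proposition 4.29]{Pop}. We include it in the definition because on a domain it does not follow from (1)--(5), as the modulus of a sign-changing solution of the heat equation shows. In Theorem \ref{thm:abs} it is used only for the lower bounds.

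\begin{remark}\label{rem:restart}
Let $\varsigma$ be a bounded stopping time and let $\Omega'\in\mathcal F_\varsigma$ have positive probability. Then $\rho(\varsigma+\cdot)$ is a solution under $\PP(\cdot\,|\,\Omega')$, for the shifted noise. Hence estimates which hold for all solutions also hold conditionally on $\mathcal F_\varsigma$.
\end{remark}

\subsection{Assumptions}
Put $\Theta(\xi)=\int_0^\xi\sqrt{\Phi'}$ and $\bar\sigma(\xi)=\sup_{[0,\xi]}|\sigma|$.

\begin{assumption}\label{as:coef}
The functions $\Phi,\sigma,\nu$ are continuous on $[0,\infty)$ and vanish at $0$. On $(0,\infty)$ we have $\Phi,\sigma\in C^{1,1}_{\rm loc}$, $\nu\in C^1$ and $\Phi'>0$. Moreover, for some $m,\ell>0$:
\begin{enumerate}
\item One of the following holds: (a) $\sigma^2=o(\xi)$ as $\xi\to0$; (b) $\sigma^2=O(\xi)$ as $\xi\to0$, and $\nabla\cdot F_2=0$; (c) $\sigma(\xi)=\sqrt\xi$ and $\inf F_1>0$.
\item $\Theta(\xi)^2\asymp\xi^{m+1}$ and $\Theta(\xi)-\Theta(\eta)\ge c(1-\eta/\xi)^\ell$ for $1\le\eta\le\xi$.
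\item $\bar\sigma^2\le C(1+\xi+\sigma^2)$. As $\xi\to\infty$, $\sigma^2=o(\xi^{m+1})$ and $\sigma=O(\xi^m)$.
\end{enumerate}
\end{assumption}

The next assumption is used only in Theorem \ref{thm:abs}(i)--(iii).

\begin{assumption}\label{as:abs}
We have $m\ge1$, $\inf F_1>0$, $\Psi<\infty$, and $\Theta(\xi)-\Theta(\xi/2)\ge c\,\xi^\ell$ on $[0,1]$. For some unit vector $\mathbf e$,
\[
|\sigma\sigma'|\le C(\Phi+\Psi),\qquad\nu\cdot\mathbf e\ge c|\nu|-C(\Phi+\Psi).
\]
\end{assumption}

Assumption \ref{as:coef} covers \eqref{model}, with (b) or (c) if $m=1$. It also covers $\Phi(\xi)=\xi^m$ with square-root noise for $m\ge\frac12$, and with bounded $\sigma$ for all $m>0$.

After subtracting $\nu(0)$, both assumptions follow from \cite[Assumptions 2.3, 2.7, 2.9]{PW}. Indeed, their lower bounds on $\Theta$ and its increments, together with $\Theta^2\le\xi\Phi$, give the conditions on $\Theta$ and force $m\ge1$. Their growth bound on $\sigma\sigma'$ gives $\sigma^2=O(\xi^{1+m/2})$, and their last condition on $\sigma$ gives $|\sigma\sigma'|\le C\Psi$. A monotone flux is admissible with $\mathbf e=d^{-1/2}(1,\dots,1)$.

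\subsection{Entropy identities and pathwise contraction}
Assumptions \ref{as:noise} and \ref{as:coef} are in force from now on. For a function $g$ of the velocity we write
\[
\{g\}=\int_b^\rho g(\xi)\,d\xi .
\]
Let $\mathcal O=(0,\infty)\setminus[b,b_+]$. If $g\in C_c(\mathcal O)$, then $\{g\}\in L^2(\Omega\times[0,T];H^1_0)$.

\begin{lemma}\label{lem:ren}
For $h\in C^1_c(\mathcal O)$ and $w\in C^2(\bar U)$,
\begin{equation}\label{ren}
d\int w\{h\}=\mathcal L(h,w)\,dt-\int wh'\,dq-\sum_k\int w\,h(\rho)n_k\cdot dB_k ,
\end{equation}
where
\begin{align}
\mathcal L(h,w)&=\int\Big(-h(\rho)J\cdot\nabla w+w\,h'(\rho)\Xi-w\,h(\rho)\nabla\cdot\nu(\rho)\Big)\label{L1}\\
&=\int\Big(\{h\Phi'\}\Delta w+\tfrac12\{h\sigma'^2\}\nabla\cdot(F_1\nabla w)+\big(\{h\nu'\}-\tfrac12(h\sigma\sigma')(\rho)F_2\big)\cdot\nabla w\Big)\notag\\
&\qquad+\tfrac12\int\Big(wF_3(h'\sigma^2)(\rho)-\{h'\sigma\sigma'\}\nabla\cdot(wF_2)\Big).\label{L2}
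\end{align}
For $w=1$ the stochastic term equals $-\sum_k\int\{h'\sigma\}\nabla f_k\cdot dB_k$.
\end{lemma}

\begin{proof}
By approximation we use $\psi=\iota_\gamma wh$ in \eqref{kin}. Since $h(\rho)\in H^1_0$, the term with $\nabla\iota_\gamma$ vanishes as $\gamma\to0$, by \eqref{hardy}. To pass to the limit in the measure term we need $\E\,q(U\times I\times[0,T])<\infty$ for compact intervals $I\subset\mathcal O$. For this, first take $w=1$. Choose $h$ with $h'\ge1$ on $I$, and with $h'\ge0$ outside one interval $[M,M+1]$ or $[\beta/2,\beta]$ on which $\E q$ is finite. Monotone convergence gives the claim. The other formulas follow by integration by parts.
\end{proof}

\begin{lemma}\label{lem:root}
Let $\sigma(\xi)=\sqrt\xi$ and $\inf F_1>0$. Then $\rho>0$ almost everywhere in (D) and (P), and $\rho\equiv0$ in (A).
\end{lemma}

\begin{proof}
In (D) and (P), take $h=-\phi_\beta(1-\phi_{b/2})$ and $E=\{\rho=0\}$. In (A), take $h=\phi_\beta\zeta_M$ with $M$ large and fixed, and $E=\{\rho>0\}$. In each case $\{h\sigma'^2\}/\log(1/\beta)\to\frac14\one_E$ boundedly as $\beta\to0$.

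Let $w\ge0$. Along a sequence $\beta\to0$, all other terms in \eqref{ren} and \eqref{L2} stay bounded in $L^1(\Omega)$, except in (A) the term $-\int w\phi_\beta'\,dq$, which is non-positive. Dividing by $\log(1/\beta)$, we get
\[
\int_s^t\!\int\one_E\,\nabla\cdot(F_1\nabla w)\ge0\qquad\text{almost surely, for all }s<t .
\]
In (D) and (A), take $w=C_\lambda-e^{\lambda x_1}\ge0$ with $\lambda$ large. Then $\nabla\cdot(F_1\nabla w)<0$, so $E$ is a null set. In (A), continuity in time then gives $\rho\equiv0$. In (P), the choices $C\pm w$ show that the integral vanishes for every smooth $w$. The functions $\nabla\cdot(F_1\nabla w)$ are dense among the $L^2$ functions of mean zero. Hence $\one_E$ is constant in space, and it is zero because $b>0$.
\end{proof}

We record how the velocity cutoffs are removed. For $0\le\eta\le\xi$, integrating by parts in the terms with $\sigma\sigma'$, we have
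\begin{equation}\label{cut}
\begin{gathered}
|\phi_\beta'|\sigma^2\le C\one_{(0,\beta]},\qquad\Big|\int_\eta^\xi\phi_\beta'\sigma\Big|^2\le C\beta,\qquad\Big|\int_\eta^\xi\phi_\beta'\sigma\sigma'\Big|\le C\frac{\bar\sigma(\beta)^2}{\beta}\one_{\{\eta\le\beta\}},\\
(|\zeta_M'|\sigma^2)(\xi)+\Big|\int_\eta^\xi\zeta_M'\sigma\Big|^2+\Big|\int_\eta^\xi\zeta_M'\sigma\sigma'\Big|\le C\bar\sigma(\xi)^2\one_{\{\xi\ge M\}} .
\end{gathered}
\end{equation}
Since $\bar\sigma(\rho)^2$ is integrable, the terms in the second line vanish as $M\to\infty$. For $w=1$, the third term of the first line is multiplied by $\nabla\cdot F_2$. It therefore vanishes as $\beta\to0$ in each of the cases (a), (b), (c), in the last case by Lemma \ref{lem:root}.

For a weight $\omega\ge0$ on $\mathcal O$, let $S_\omega''=\omega$ and $S_\omega(b)=S_\omega'(b)=0$. Define
\begin{gather*}
H_\omega=\int S_\omega(\rho),\qquad D_\omega=\int\omega(\rho)\Phi'(\rho)|\nabla\rho|^2,\qquad Q_\omega(t)=\int_0^t\!\int\omega\,dq,\\
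G_\omega=\tfrac12\int\Big(F_3(\omega\sigma^2)(\rho)-\{\omega\sigma\sigma'\}\nabla\cdot F_2\Big),\qquad dM_\omega=-\sum_k\int\{\omega\sigma\}\nabla f_k\cdot dB_k .
\end{gather*}

\begin{lemma}\label{lem:ent}
For $0\le\omega\in C_c(\mathcal O)$ we have $G_\omega=\int\omega(\rho)\Xi$ and
\begin{equation}\label{ent}
dH_\omega+dQ_\omega=G_\omega\,dt+dM_\omega,\qquad dQ_\omega\ge D_\omega\,dt,\qquad d\langle M_\omega\rangle\le C\Big(\int|\{\omega\sigma\}|\Big)^2dt .
\end{equation}
In (D) and (P), the lower limit in Definition \ref{def:sol}(6) is a limit.
\end{lemma}

\begin{proof}
Take $w=1$ and $h=S_\omega'\phi_\beta\zeta_M$ in \eqref{ren}, and use \eqref{cut} and Definition \ref{def:sol}(4), (6). In (A) the function $S_\omega'$ vanishes near zero, so (6) is not needed. For the last claim take $\omega=\beta^{-1}\omega_*(\cdot/\beta)$, with $\one_{[1/2,1]}\le\omega_*\in C_c^\infty((0,\infty))$. Then $H_\omega\le C\beta$, and $\E\int_0^T|G_\omega|\to0$ as in \eqref{cut}.
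\end{proof}

The next result is from \cite{FG,Pop}. We recall the proof, to show that it applies under our hypotheses.

\begin{proposition}\label{prop:contr}
In (D) and (P), for two solutions with the same noise, $X_t=\|\rho_1(t)-\rho_2(t)\|_1$ is almost surely non-increasing.
\end{proposition}

\begin{proof}
Write $[g]=\int_{\rho_1\wedge\rho_2}^{\rho_1\vee\rho_2}g$. If $g$ is bounded with compact support in $(0,\infty)$, then $[g]\in H^1_0$ and
\[
\nabla[g]=\operatorname{sgn}(\rho_1-\rho_2)\big(g(\rho_1)\nabla\rho_1-g(\rho_2)\nabla\rho_2\big).
\]
Let $h=\phi_\beta\zeta_M$ and $0\le\varphi\in C_c^\infty(U)$. Mollify $\chi_1,\chi_2$ in $x$, and in $\xi$ with an even kernel $\varkappa^\delta$. Apply It\^o's product rule to $\iint\varphi h(\chi_1+\chi_2-2\chi_1\chi_2)$, use Definition \ref{def:sol}(3), and remove the mollification in $x$. Put $\varkappa_i=\varkappa^\delta(\xi-\rho_i)$. The covariation, and the terms in which a derivative falls on a kinetic function, contribute at most $2\iint\varphi h\varkappa_1\varkappa_2\Gamma\,dt$, where
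\[
\Gamma=J_1\cdot\nabla\rho_2+J_2\cdot\nabla\rho_1+\Xi_1+\Xi_2-\sum_kn_{1,k}\cdot n_{2,k}-\sum_i\Phi'(\rho_i)|\nabla\rho_i|^2 .
\]
If all coefficients are evaluated at one velocity, $\Gamma$ reduces to $-\Phi'|\nabla\rho_1-\nabla\rho_2|^2$. Hence $\Gamma\le C_h|\rho_1-\rho_2|(1+|\nabla\rho_1|^2+|\nabla\rho_2|^2)$ on the support of the integrand. Moreover $|\rho_1-\rho_2|\int\varkappa_1\varkappa_2\,d\xi\le C\one_{\{0<|\rho_1-\rho_2|\le2\delta\}}$. So the upper limit of this contribution as $\delta\to0$ is non-positive.

In the remaining terms, $\int g\varkappa_i(1-2\chi_j^\delta)\,d\xi\to g(\rho_i)\operatorname{sgn}(\rho_i-\rho_j)$. With $u=[h\Phi']+\frac12F_1[h\sigma'^2]\ge0$ we obtain
\begin{align*}
d\int\varphi[h]\le{}&\int\Big(-\nabla u+[h\sigma'^2]F_2-\tfrac12[(h\sigma\sigma')']F_2+[h\nu']\Big)\cdot\nabla\varphi\,dt-\tfrac12\int[h'\sigma\sigma']\nabla\cdot(\varphi F_2)\,dt\\
&+\sum_i\Big(\int\varphi|h'|\,dq_i+\tfrac12\int\varphi F_3(|h'|\sigma^2)(\rho_i)\,dt\Big)\\
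&+\sum_k\int\big([h\sigma']f_k\nabla\varphi-[h'\sigma]\varphi\nabla f_k\big)\cdot dB_k .
\end{align*}
Take $\varphi=\iota_\gamma$. Since $\partial U$ is $C^2$, we have $\Delta\iota_\gamma\le C|\nabla\iota_\gamma|$ as measures on $U$ for small $\gamma$. Thus $-\int\nabla u\cdot\nabla\iota_\gamma\le C\int u|\nabla\iota_\gamma|$. By \eqref{hardy}, all terms with $\nabla\varphi$ can be dropped as $\gamma\to0$. Finally let $\beta\to0$ and $M\to\infty$, using \eqref{cut}, Definition \ref{def:sol}(4) and Lemma \ref{lem:ent}.
\end{proof}

\section{Strict contraction property}\label{sec:strict}

In this section we work in (D) or (P), and we prove the following.

\begin{theorem}\label{thm:strict}
For every $R$ there are $T,\delta,\pi>0$ such that any two solutions with the same noise and $\|\rho_{i,0}\|_p\le R$ almost surely satisfy $\PP\big(X_T\le(1-\delta)X_0\big)\ge\pi$.
\end{theorem}

\subsection{Moment bounds}

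\begin{lemma}\label{lem:lyap}
Suppose that $\|\rho_0\|_p\le R$ almost surely.
\begin{enumerate}
\item[(i)] $\E\int_0^T\!\int\rho^{p+m-1}\le C(R,T)$. Moreover, \eqref{ent} holds, with $H_\omega$ continuous and $M_\omega$ a local martingale, for every smooth non-decreasing $\omega=O(\xi^{p-2})$ which vanishes near $[0,b_+]$.
\item[(ii)] There is a functional $W\ge1$ with $W(\rho)\ge c\|\rho\|_p^p$ such that, for $s\le t$,
\begin{equation}\label{lyap}
\E[W(\rho(t))\,|\,\mathcal F_s]\le e^{-c(t-s)}W(\rho(s))+C .
\end{equation}
If $m\ge1$, then $W\asymp1+\|\rho\|_p^p$. If $m<1$, then $W\le C\exp(\|\rho\|_p^{1-m})$. If $m>1$, then $\E W(\rho(1))\le C$. These constants do not depend on $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\omega=\xi^{p-2}\phi(\xi-2b_+)$ and $\omega^L=(1-\phi_{2L})\omega$. By Assumption \ref{as:coef}(2), for a small fixed $\lambda$ and all large $\xi$,
\[
\int_0^\xi\sqrt{\omega\Phi'}\ge(\lambda\xi)^{p/2-1}\big(\Theta(\xi)-\Theta(\lambda\xi)\big)\ge c\,\xi^{(p+m-1)/2}.
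\]
Apply \eqref{sob} to $\{\sqrt{\omega^L\Phi'}\}$, noting that $|\{\rho\le2b\}|\ge\frac12$ in (P). This gives
\[
D_{\omega^L}\ge c\|\rho\wedge L\|_{p_*}^{p+m-1}-C,\qquad p_*=\frac{p+m-1}{1-\kappa}\ge\max(p,p+m-1).
\]
Integration by parts in $\xi$ and Assumption \ref{as:coef}(3) give, for every $\eps>0$,
\[
|G_{\omega^L}|\le C\int(\rho\wedge2L)^{p-2}\bar\sigma(\rho\wedge2L)^2\le\eps\int(\rho\wedge L)^{p+m-1}+C_\eps .
\]
Hence $dH_{\omega^L}\le(C-c\|\rho\wedge L\|_{p_*}^{p+m-1})\,dt+dM_{\omega^L}$. Letting $L\to\infty$ gives the bound in (i). The maximal inequality shows also that $\sup_{t\le T}\|\rho(t)\|_p<\infty$ almost surely.

For any $\omega$ as in (i), truncated in the same way, the integrand of $G_{\omega^L}$ is dominated by $C\rho^{p+m-1}$. Also $|\{\omega^L\sigma\}|\le C\rho^{p+(m-1)/2}$, and the square of the integral of this bound is at most $C\int\rho^p\int\rho^{p+m-1}$. So the right side of \eqref{ent} converges locally uniformly in probability, and the left side converges monotonically. The limits $H_\omega$ and $Q_\omega$ are lower semicontinuous in time and have a continuous sum, so both are continuous. This proves (i).

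For our first $\omega$, the functional $V=1+H_\omega\asymp1+\|\rho\|_p^p$ satisfies
\[
dV\le(C-cV^{1-\gamma})\,dt+dM_\omega,\qquad\gamma=(1-m)/p .
\]
If $m\ge1$, take $W=V$. For $m>1$, Jensen's inequality and comparison with $y'=C-cy^{1-\gamma}$ bound $\E V(1)$. If $m<1$, then $\sigma=O(\xi^m)$ gives $d\langle M_\omega\rangle\le C(\int\rho^{p+m-1})^2dt\le CV^{2-2\gamma}dt$. The drift of $W=\exp(\eps V^\gamma)$ is then at most $\eps W(CV^{\gamma-1}-c+C\eps)$. For small $\eps$ this is at most $C-cW$.
\end{proof}

\subsection{Switching off the noise}
A \emph{bump} on $I=(k,k')$ is the weight $\omega=c_I((\xi-k)_+(k'-\xi)_+)^3$ with integral one. We require $\bar I\subset(0,b)$ in (D), and $\bar I\subset\mathcal O$ in (P). For a bump, $H_\omega\le b|U|$, and $|G_\omega|$ and $d\langle M_\omega\rangle/dt$ are bounded. Applying \eqref{ent} to a bump on a slightly larger interval gives
\begin{equation}\label{qbound}
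\E\,q(U\times I\times[0,1])\le C_I\qquad\text{for every solution.}
\end{equation}

\begin{proposition}\label{prop:tilt}
Fix finitely many bumps and $T,\eps>0$. There are a constant $C_*$, independent of the stochastic basis, and a probability measure $\QQ\le C_*\PP$ such that every solution satisfies, for each of these bumps,
\[
\E^{\QQ}\big[H_\omega(t)+\tfrac12Q_\omega(t)\big]\le\E H_\omega(0)+\eps,\qquad0\le t\le T .
\]
\end{proposition}

\begin{proof}
All choices below can be made for the given bumps at once, so we drop the subscript $\omega$.

\textbf{Step 1: The density.} Index the scalar Brownian motions by $\alpha=(k,i)$, and let $n^\alpha$ be the $i$th component of $n_k$. Put
\[
g^\alpha=-\int\{\omega\sigma\}\partial_if_k,\qquad a^{\alpha\alpha'}=\int\partial_if_k\,(\omega\sigma)(\rho)\,n^{\alpha'} .
\]
Then \eqref{ent} reads
\begin{equation}\label{ent2}
dH+dQ=\tfrac12\sum_\alpha a^{\alpha\alpha}dt+\sum_\alpha g^\alpha dB^\alpha .
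\end{equation}
Fix $\delta\in(0,\frac14)$. The tails of $\sum_k|f_k||\nabla f_k|$ and $\sum_k|\nabla f_k|^2$ tend to zero in $L^2$. So for $\cI=\{(k,i):k\le k_0\}$ with $k_0$ large,
\begin{equation}\label{trace}
\Big|\sum_{\alpha\notin\cI}a^{\alpha\alpha}\Big|\le\delta(1+D),\qquad\Big|\sum_{\alpha\in\cI}a^{\alpha\alpha}\Big|\le C_1(1+D).
\end{equation}
Let $N$ be a standard Gaussian vector in $\R^\cI$. Choose a smooth radial function $z$, constant outside a ball, with
\[
\inf z>0,\qquad\E z(N)=1,\qquad\vartheta:=\E[z(N)(N^\alpha)^2]\le\delta/C_1 .
\]
A small constant plus a function concentrated near the origin will do. For $\tau\in(0,1)$, let $Z$, $Z_\alpha$ and $Z_{\alpha\alpha'}$ be the values of $z$, $\partial_\alpha z$ and $\partial_\alpha\partial_{\alpha'}z$ at $\tau^{-1/2}B^\cI(\tau)$. They are bounded uniformly in $\tau$. Gaussian integration by parts gives
\begin{equation}\label{gauss}
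\E Z_\alpha=0,\qquad\E Z_{\alpha\alpha'}=-(1-\vartheta)\one_{\{\alpha=\alpha'\}} .
\end{equation}
The martingale representation of $Z$ has integrand $\tau^{-1/2}\E[Z_\alpha|\mathcal F_t]$. So for predictable, square-integrable $v$,
\begin{equation}\label{dual}
\E\Big[Z\sum_\alpha\int_0^\tau v^\alpha dB^\alpha\Big]=\tau^{-1/2}\sum_{\alpha\in\cI}\E\Big[Z_\alpha\int_0^\tau v^\alpha dt\Big].
\end{equation}
The same formula holds with $z$ replaced by any of its derivatives.

Put $\cE=\tau+\E Q(\tau)$. Then $\tau\le\cE\le C$ and $\E\int_0^\tau(1+D)\,dt\le\cE$. All $o(\cdot)$ terms below refer to $\tau\to0$, with $\cI$ and $z$ fixed, and are uniform over all solutions.

\textbf{Step 2: The martingale.} We claim that
\begin{equation}\label{mart}
\E[ZM(\tau)]=\frac1\tau\sum_{\alpha,\alpha'\in\cI}\E\Big[Z_{\alpha\alpha'}\int_0^\tau(\tau-t)a^{\alpha\alpha'}_t\,dt\Big]+o(\cE).
\end{equation}
In (D), extend $f_k$ to a compactly supported Lipschitz function on $\R^d$. Let $\tilde f_k$ be the mollification of $f_k$ at scale $\sqrt\tau$ by an even kernel. Since $f_k\in H^1$, Plancherel's theorem and dominated convergence give
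\[
\|f_k-\tilde f_k\|_2=o(\tau^{1/2}),\qquad\|\nabla(f_k-\tilde f_k)\|_2=o(1),\qquad\|\nabla^2\tilde f_k\|_2=o(\tau^{-1/2}).
\]
Also $\|\nabla\tilde f_k\|_\infty\le C$. Define $\tilde g^\alpha$ and $\tilde a^{\alpha\alpha'}$ by replacing the factor $\partial_if_k$ with $\partial_i\tilde f_k$. Then
\[
|g^\alpha-\tilde g^\alpha|=\Big|\int(f_k-\tilde f_k)(\omega\sigma)(\rho)\partial_i\rho\Big|\le o(\tau^{1/2})\sqrt D,\qquad|a^{\alpha\alpha'}-\tilde a^{\alpha\alpha'}|\le o(1)(1+\sqrt D).
\]
By \eqref{dual},
\begin{equation}\label{mart1}
\E[ZM(\tau)]=\tau^{-1/2}\sum_{\alpha\in\cI}\int_0^\tau\E[Z_\alpha\tilde g^\alpha_t]\,dt+o(\cE).
\end{equation}
Lemma \ref{lem:ren}, with $h=\omega\sigma$ and $w=-\partial_i\tilde f_k$, gives
\[
\tilde g^\alpha_t=\tilde g^\alpha_0+Y^\alpha_t+\sum_{\alpha'}\int_0^t\tilde a^{\alpha\alpha'}dB^{\alpha'},
\]
where $Y^\alpha$ has finite variation. We have $|h|+|h'|\le C\omega^{2/3}\le C\omega^{1/2}$. So \eqref{L1}, H\"older's inequality and \eqref{qbound} give
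\[
\E\sup_{t\le\tau}|Y^\alpha_t|\le o(\tau^{-1/2})\,\E\int_0^\tau(1+\sqrt D)\,dt+C\,\E\int_0^\tau\!\int\omega^{2/3}dq\le o(\tau^{-1/2})\cE+C\cE^{2/3}.
\]
Since $\cE^{2/3}\le\tau^{-1/3}\cE$, the contribution of $Y^\alpha$ to \eqref{mart1} is $o(\cE)$. That of $\tilde g^\alpha_0$ is zero, by independence and \eqref{gauss}. For the stochastic integral we apply \eqref{dual} to $\partial_\alpha z$, and then replace $\tilde a$ by $a$ at a cost $o(\cE)$. This proves \eqref{mart}.

\textbf{Step 3: Freezing the coefficients.} For $\alpha,\alpha'\in\cI$ there is a bounded $\mathcal F_0$-measurable $\bar a^{\alpha\alpha'}$, depending on $\tau$, with
\begin{equation}\label{freeze}
\E\int_0^\tau|a_t^{\alpha\alpha'}-\bar a^{\alpha\alpha'}|\,dt=o(\cE).
\end{equation}
Indeed, $a^{\alpha\alpha'}=\int w_1(\omega\sigma\sigma')(\rho)\partial_j\rho+\int w_2(\omega\sigma^2)(\rho)$ for some $j$ and bounded $w_1,w_2$. Approximate $w_1,w_2$ in $L^2$ by functions in $C_c^\infty(U)$. Approximate $\omega\sigma\sigma'$ and $\omega\sigma^2$ by functions in $C_c^\infty(I)$, up to a small multiple of $\sqrt\omega$. After an integration by parts, for each $\eta>0$ we get $|a^{\alpha\alpha'}-\hat a|\le\eta(1+D)$, where $\hat a$ is a sum of two functionals $\int w\{h\}$ with $w\in C_c^\infty(U)$ and $h\in C_c^\infty(I)$.

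For such $h$ we have $|h|+|h'|\le C_\eta\omega$. Lemma \ref{lem:ren} therefore gives $\E|\hat a_t-\hat a_0|\le C_\eta\sqrt\cE$ for $t\le\tau$. With $\bar a=\hat a_0$, the left side of \eqref{freeze} is at most $(\eta+C_\eta\sqrt\tau)\cE$. It remains to let $\eta$ tend to zero slowly with $\tau$.

\textbf{Step 4: Conclusion.} By \eqref{mart}, \eqref{freeze} and \eqref{gauss},
\[
\E[ZM(\tau)]=-\frac{1-\vartheta}2\,\tau\sum_{\alpha\in\cI}\E\bar a^{\alpha\alpha}+o(\cE)=-\frac{1-\vartheta}2\,\E\Big[Z\int_0^\tau\sum_{\alpha\in\cI}a^{\alpha\alpha}dt\Big]+o(\cE).
\]
Insert this in \eqref{ent2} and use \eqref{trace}:
\[
\E\big[Z\big(H(\tau)-H(0)+Q(\tau)\big)\big]\le\delta\,\E[Z(\tau+Q(\tau))]+o(\cE).
\]
Since $\inf z>0$, the last term is at most $\delta\,\E[Z(\tau+Q(\tau))]$ for small $\tau$. Hence
\[
\E\big[Z\big(H(\tau)-H(0)+\tfrac12Q(\tau)\big)\big]\le2\delta\tau .
\]
By Remark \ref{rem:restart}, this holds conditionally on each interval $[j\tau,(j+1)\tau]$, with a density $Z^{(j)}$ built from the increment over that interval. Let $d\QQ=\prod_{0\le j\le T/\tau}Z^{(j)}\,d\PP$, and sum over $j$. By \eqref{ent}, a last incomplete interval contributes at most $C\|z\|_\infty\sqrt\tau$. The total error $2\delta T+C\|z\|_\infty\sqrt\tau$ is less than $\eps$ if $\delta$ and then $\tau$ are small.
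\end{proof}

\begin{lemma}\label{lem:hit}
For $R,\eta>0$ there are $T_0,\pi_0>0$ such that any two solutions as in Theorem \ref{thm:strict} satisfy
\[
\PP\Big(\sum_{i=1,2}\int(b/2-\rho_i(t))_+\le\eta\ \text{ for some }t\le T_0\Big)\ge\pi_0 .
\]
\end{lemma}

\begin{proof}
Let $\omega$ be the bump on $(b/2,3b/4)$. In (D), the Poincar\'e inequality for $\{\sqrt{\omega\Phi'}\}$ gives $|\{\rho\le b/2\}|\le CD_\omega$. In (P) it gives
\[
|\{\rho\le b/2\}|\,|\{\rho\ge3b/4\}|\le CD_\omega .
\]
If $\int(\rho-L)_+\le b/8$, the mass constraint implies $|\{\rho\ge3b/4\}|\ge b/(8L)$, and hence $|\{\rho\le b/2\}|\le CLD_\omega$. In (P) we therefore also use the bump $\hat\omega$ on $(L-1,L)$. We choose $L=L(R)>b+1$ so that $H_{\hat\omega}(0)\le b/128$, and note that $H_{\hat\omega}\ge\int(\rho-L)_+$.

Apply Proposition \ref{prop:tilt} with $T=T_0$ and $\eps=b/128$, and let $t$ be uniform on $[0,T_0]$. Under $\QQ$, the sum over the two solutions of $D_\omega(t)$ has mean at most $C/T_0$. That of $H_{\hat\omega}(t)$ has mean at most $b/32$. With probability at least $\frac12$, neither exceeds four times this bound. Then $\sum_i|\{\rho_i(t)\le b/2\}|\le C(R)/T_0$. Choose $T_0$ large, and put $\pi_0=1/(2C_*)$.
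\end{proof}

\subsection{Two-sided bounds}

\begin{lemma}\label{lem:dg}
Given $\Lambda\ge1$ and $\pi>0$, there is $\eps_0>0$, and for each $\tau>0$ there is $\eta>0$, with the following property. Let $H_n\ge0$ be continuous and adapted, $D_n\ge0$ progressively measurable, and $M_n$ continuous local martingales. Suppose that $\sup_nH_n(0)\le\eta$ and that for $n\ge1$, with $\Gamma_n=\Lambda^nH_{n-1}^\kappa D_{n-1}$,
\begin{equation}\label{dg}
H_n\le\Gamma_n\ \text{a.e.},\qquad dH_n+D_n\,dt\le\Gamma_n\,dt+dM_n,\qquad d\langle M_n\rangle\le H_{n-1}\Gamma_n\,dt .
\end{equation}
Let $T\ge\tau$ and $\Omega_0=\{\sup_{t\le T}(H_0(t)+\int_0^tD_0)\le\eps_0\}$. Then $\sup_{[\tau,T]}H_n\to0$ on $\Omega_0$, outside an event of probability at most $\pi$.
\end{lemma}

\begin{proof}
Let $\lambda=(2\Lambda)^{-1/\kappa}$, $\eps_n=\eps_0\lambda^n$ and
\[
a_n=\Lambda^n\eps_{n-1}^{1+\kappa}/\eps_n=\lambda^{-1-\kappa}\eps_0^\kappa2^{-n}.
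\]
Choose $\eps_0$ with $\sum_{n\ge1}a_n\le\min(\frac13,\lambda\pi/9)$. Choose $n_0$ with $3\sum_{n>n_0}a_n<\tau$, and put $\eta=\eps_{n_0}/3$. Define $t_0=0$ and
\[
t_n=T\wedge\inf\{t\ge t_{n-1}:H_n(t)\le\eps_n/3\},\qquad\Omega_n=\Omega_{n-1}\cap\Big\{\sup_{t_n\le t\le T}\Big(H_n(t)+\int_{t_n}^tD_n\Big)\le\eps_n\Big\}.
\]
On $\Omega_{n-1}$ we have $\int_{t_{n-1}}^T\Gamma_n\le a_n\eps_n$. Since $H_n\le\Gamma_n$, this gives $t_n-t_{n-1}\le3a_n$. As $t_j=0$ for $j\le n_0$, it follows that $t_n<\tau$, and so $H_n(t_n)\le\eps_n/3$.

On $\Omega_{n-1}\setminus\Omega_n$, the process $M_n-M_n(t_n)$ must therefore exceed $\eps_n/3$ on $[t_n,T]$, while its quadratic variation is at most $a_n\eps_n\eps_{n-1}$. By stopping and Doob's inequality, this has probability at most $9a_n/\lambda$. Now sum over $n$.
\end{proof}

\begin{proposition}\label{prop:tube}
For every $R$ there are $K>b_+$ and $T,\tau,\pi_1>0$ with the following property. For any two solutions as in Theorem \ref{thm:strict}, there is a deterministic $s\le T-\tau$ such that
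\[
\PP\big(b/4\le\rho_1(t),\rho_2(t)\le K\text{ a.e.\ in }U,\text{ for all }t\in[s,s+\tau]\big)\ge\pi_1 .
\]
\end{proposition}

\begin{proof}
\textbf{The lower bound.} Let $k_n=\frac b4(1+2^{-n})$, let $\omega_n$ be the bump on $(k_{n+1},k_n)$, and let $Y_n=|\{\rho<k_n\}|$. Put $H_n=H_{\omega_n}$, $M_n=M_{\omega_n}$ and $D_n=D_{\omega_n}+Y_n$. Then
\[
H_n+|G_{\omega_n}|\le C2^nY_n,\qquad d\langle M_n\rangle\le CY_n^2\,dt,\qquad Y_n\le C2^nH_{n-1},\qquad Y_n^{1-\kappa}\le C2^nD_{n-1}.
\]
The last inequality is \eqref{sob} for $\{\sqrt{\omega_{n-1}\Phi'}\}$. So $Y_n\le C4^nH_{n-1}^\kappa D_{n-1}$, and \eqref{dg} holds for some $\Lambda$. Also
\[
\int(b/4-\rho)_+\le H_n\le\int(b/2-\rho)_+,\qquad H_0(t)+\int_0^tD_0\le H_0(0)+Ct+M_0(t).
\]
Apply Lemma \ref{lem:dg} with $\pi=\frac18$ on $[0,3\tau]$. Since $\langle M_0\rangle_t\le Ct$, we can take $\tau$ and then $\eta$ so small that $\PP(\Omega_0)\ge\frac78$. Thus, if $\int(b/2-\rho_0)_+\le\eta$, then $\rho\ge b/4$ on $[\tau,3\tau]$ with probability at least $\frac34$.

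Take $T_0,\pi_0$ from Lemma \ref{lem:hit} for this $\eta$, and put $T=T_0+3\tau$. Restart at the first time at which the inequality of that lemma holds. With probability at least $\pi_0/2$, both solutions are at least $b/4$ on a common subinterval of $[\tau,T]$ of length $2\tau$.

\textbf{The upper bound.} Let $r=p-1=(m+2)/\kappa$ and $K\ge4b_++4$. Now put
\[
k_n=K(1-2^{-n-1}),\qquad\omega_n=\xi^{r-2}\phi\big(2^{n+3}(\xi-k_n)/K\big),\qquad I_n(j)=\int_{\{\rho>k_n\}}\rho^j ,
\]
and let $H_n,D_n,M_n$ belong to $\omega_n$. If $\xi\ge k_{n+1}$, the cutoff in $\omega_n$ equals one on $[(1-2^{-n-3})\xi,\xi]$. With Assumption \ref{as:coef}(2) and \eqref{sob}, this gives
\[
I_n(r)\le C4^nH_{n-1},\qquad I_n\Big(\frac{r-2}{1-\kappa}\Big)^{1-\kappa}\le C4^{n\ell}D_{n-1}.
\]
As $r\kappa+r-2=r+m$, H\"older's inequality yields $I_n(r+m)\le C^nH_{n-1}^\kappa D_{n-1}$. As in the proof of Lemma \ref{lem:lyap},
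\[
H_n\le CI_n(r),\qquad|G_{\omega_n}|\le CI_n(r+m-1),\qquad d\langle M_n\rangle\le CI_n(r)I_n(r+m-1)\,dt .
\]
Since $I_n(j)$ increases with $j$, \eqref{dg} holds with $\Lambda$ independent of $K$. By Lemma \ref{lem:lyap}(i),
\[
\sup_nH_n(0)\le C(R)/K,\qquad\E\int_0^T|G_{\omega_0}|\le C(R,T)/K .
\]
Optional stopping in \eqref{ent} gives $\PP(\Omega_0^c)\le C(R,T)/(K\eps_0)$. Also $H_n\ge c\int(\rho-K)_+^2$. Apply Lemma \ref{lem:dg} with $\pi=\pi_0/16$ and take $K$ large. Then each solution is at most $K$ on $[\tau,T]$, outside an event of probability $\pi_0/8$.

Both bounds therefore hold on a subinterval of length $2\tau$ with probability at least $\pi_0/4$. Such an interval contains one of the intervals $[j\tau,(j+1)\tau]$. So we may take $\pi_1=\pi_0\tau/(4T)$.
\end{proof}

\subsection{Proof of strict contraction}
We use the following standard It\^o formula; see \cite{Kry}. Let $v\in L^2_tH^1_0$ satisfy $dv=\nabla\cdot\mathcal J\,dt+\sum_kg_k\cdot dB_k$, with square-integrable data. If $S\in C^2$, $S'(0)=0$ and $S''$ is bounded, then $\int S(v)$ is a semimartingale with drift
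\[
\int S''(v)\Big(-\mathcal J\cdot\nabla v+\tfrac12\sum_k|g_k|^2\Big).
\]

\begin{proof}[Proof of Theorem \ref{thm:strict}]
Take $K,T,\tau,\pi_1,s$ from Proposition \ref{prop:tube}, and let $\delta\in(0,\frac12)$. Let $\varsigma$ be the infimum of the times $t\ge s$ at which $t=s+\tau$, or $X_t\le(1-\delta)X_s$, or one of the bounds $b/4\le\rho_i(t)\le K$ fails. It suffices to find $\delta=\delta(R)$ with
\begin{equation}\label{goal}
\E(\varsigma-s)\le\pi_1\tau/2 .
\end{equation}
Indeed, then $\PP(\varsigma=s+\tau)\le\pi_1/2$. On the rest of the event in Proposition \ref{prop:tube} we have $X_T\le X_\varsigma\le(1-\delta)X_s\le(1-\delta)X_0$.

We may assume that the bounds hold at time $s$ and that $X_s>0$, since otherwise $\varsigma=s$. We work on $[s,\varsigma]$, and constants may depend on $R$ but not on $\delta$. Applying \eqref{ent} to weights supported outside $[b/4,K]$ shows that $q_i$ does not charge those velocities. Use \eqref{kin} with $\psi=\varphi(x)h(\xi)$, where $h=1$ near $[b/4,K]$. This gives
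\begin{equation}\label{weak}
d\rho_i=\nabla\cdot(J_i-\nu(\rho_i))\,dt-\sum_kn_{i,k}\cdot dB_k .
\end{equation}
In It\^o's formula for $\|\rho_2-\bar\rho\|_2^2$ the terms $F_1\sigma'(\rho_2)^2|\nabla\rho_2|^2$ cancel, and so
\begin{equation}\label{energy}
\E\int_s^\varsigma\|\nabla\rho_2\|_2^2\,dt\le C .
\end{equation}
Put $v=(\rho_1-\rho_2)/X_s$. Then $v\in H^1_0$ for almost every time, $1-\delta\le\|v\|_1\le1$, and $\int v=0$ in (P).

\textbf{Step 1: No concentration.} Let $\|v\|_{-1}=\|\nabla(-\Delta)^{-1}v\|_2$, with the Dirichlet Laplacian in (D). We have $\sum_i\|\partial_ig\|_{-1}^2\le\|g\|_2^2$ by Plancherel's theorem; in (D), extend $g$ and the test functions by zero. Let $\bar g$ denote the average of a coefficient $g$ between $\rho_1$ and $\rho_2$. The flux of $v$ is
\[
\nabla\Big(\big(\overline{\Phi'}+\tfrac12F_1\overline{\sigma'^2}\big)v\Big)+O(|v|),
\]
and its noise coefficients are $-\nabla(f_k\overline{\sigma'}v)$. So the drift of $y=1+\|v\|_{-1}^2$ is at most
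\[
-\int\Big(2\overline{\Phi'}+F_1\overline{\sigma'^2}-F_1\big(\overline{\sigma'}\big)^2\Big)v^2+C\|v\|_2\|v\|_{-1}\le C-c(1+\|v\|_2^2).
\]
Here we used Jensen's inequality, and the bound $\|v\|_{-1}\le C\|v\|_1^\kappa\|v\|_2^{1-\kappa}$, which follows from the dual of \eqref{sob}. The same bound gives $y\le C(1+\|v\|_2^2)^{1-\kappa}$. It\^o's formula for the bounded, increasing and concave function $-y^{-\kappa}$ now yields
\begin{equation}\label{noconc}
\E\int_s^\varsigma(1+\|v\|_2^2)^{\kappa^2}dt\le C\,\E\int_s^\varsigma y^{-1-\kappa}(1+\|v\|_2^2)\,dt\le C .
\end{equation}

\textbf{Step 2: The logarithmic estimate.} The coefficients are Lipschitz on $[b/4,K]$. Up to errors $O(|v|(1+|\nabla\rho_2|))$, the flux of $v$ is therefore $(\Phi'(\rho_1)+\frac12F_1\sigma'(\rho_1)^2)\nabla v$. Its noise coefficients are $-f_k\sigma'(\rho_1)\nabla v$, up to an error of the same size in $\ell^2$. Take
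\[
S(v)=|v|-\delta\log(1+|v|/\delta),\qquad S''(v)=\frac{\delta}{(\delta+|v|)^2}.
\]
The leading terms with $\sigma'$ cancel again, and $S''(v)v^2\le\delta$. By Young's inequality, the drift of $\int S(v)$ is at most
\[
-c\,\delta\|\nabla\log(1+|v|/\delta)\|_2^2+C\delta(1+\|\nabla\rho_2\|_2^2).
\]
By Jensen's inequality,
\[
\int S(v_s)-\int S(v_\varsigma)\le\delta+\delta\int\log(1+|v_\varsigma|/\delta)\le C\delta\log(1/\delta).
\]
With \eqref{energy} we conclude that
\begin{equation}\label{log}
\E\int_s^\varsigma\|\nabla\log(1+|v|/\delta)\|_2^2\,dt\le C\log(1/\delta).
\end{equation}

\textbf{Step 3: Conclusion.} Consider a time at which $\|v\|_2\le N$. In (D) let $u=|v|$. In (P) let $u$ be one of $v_+,v_-$ which vanishes on half of the torus. In both cases $\|u\|_1\ge\frac14$, so $u\ge1/(8|U|)$ on a set of measure at least $1/(64N^2)$. The Poincar\'e inequality for $\log(1+u/\delta)$ gives
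\[
\|\nabla\log(1+|v|/\delta)\|_2^2\ge cN^{-2}\log^2(1/\delta).
\]
Use \eqref{log} at these times and \eqref{noconc} at the others:
\[
\E(\varsigma-s)\le\frac{CN^2}{\log(1/\delta)}+CN^{-2\kappa^2}.
\]
Choosing $N$ large and then $\delta$ small proves \eqref{goal}.
\end{proof}

\section{Ergodicity}\label{sec:erg}

\subsection{Positive boundary data and the torus}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: The bound \eqref{main1}.} Put $W_t=W(\rho_1(t))+W(\rho_2(t))$. By \eqref{lyap} there is $C_0$ such that, for all large $T$,
\[
\E[W_{s+T}\,|\,\mathcal F_s]\le\tfrac12W_s+C_0 .
\]
Since $X$ is non-increasing, the time $T$ in Theorem \ref{thm:strict} may be increased. With Remark \ref{rem:restart}, we find such a $T$ and $\eps\in(0,\frac12]$ with
\[
\E[X_{s+T}\,|\,\mathcal F_s]\le(1-\eps)X_s\quad\text{on }\{W_s\le8C_0\}.
\]
Let $\lambda=\eps/(2C_0)$ and $Y_t=X_t(1+\lambda W_t)$. Using $X_{s+T}\le X_s$, we get
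\[
\E[Y_{s+T}\,|\,\mathcal F_s]\le X_s\times\begin{cases}1-\frac\eps2+\frac12\lambda W_s,&W_s\le8C_0,\\[2pt] 1-\frac\eps2+\frac34\lambda W_s,&W_s>8C_0 .\end{cases}
\]
Both expressions are at most $(1-\eps/2)Y_s$. Hence $\E X_t\le Ce^{-ct}W_0X_0$. Interpolating with $X_t\le X_0$ gives
\begin{equation}\label{decay}
\E X_t\le Ce^{-ct}W_0^{1/p}X_0 .
\end{equation}
This proves \eqref{main1} for $m\le1$. For $m>1$, restart at time $1$ and use $\E W_1\le C$. The inequality $X_1\le X_0$ gives \eqref{main1}. The inequality $X_1\le CW_1^{1/p}$ gives
\begin{equation}\label{unif}
\E X_t\le Ce^{-ct}\qquad(m>1,\ t\ge1).
\end{equation}

\textbf{Step 2: The invariant measure.} By Proposition \ref{prop:contr}, solutions are unique, and the solution map extends by continuity from bounded data to $\cX$. As usual this defines a Markov semigroup, which does not expand $\mathcal W_1$. By approximation, \eqref{decay} extends to all data in $\cX\cap L^p$, and \eqref{unif} to all data in $\cX$.

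Let $\mu_t=P_t(b,\cdot)$ be the law at time $t$ of the solution started from the constant $b$. By \eqref{decay},
\begin{equation}\label{toref}
\mathcal W_1(P_t(\rho_0,\cdot),\mu_t)\le Ce^{-ct}W(\rho_0)^{2/p}.
\end{equation}
Integrating against $\mu_s$ and using \eqref{lyap} gives $\mathcal W_1(\mu_{t+s},\mu_t)\le Ce^{-ct}$. So $\mu_t$ converges exponentially fast to an invariant measure $\mu$. By density, $P_t(\rho_0,\cdot)\to\mu$ for every $\rho_0\in\cX$, which gives uniqueness.

The bound \eqref{main2} follows from \eqref{unif} if $m>1$, and from \eqref{toref} if $m<1$. If $m=1$, replace $\rho_0$ by $\rho_0\wedge L$ with $L\ge1$, adding in (P) the constant which restores the mass. The distance in \eqref{main2} is then at most $2\|\rho_0\|_2^2/L+CL^2e^{-ct}$. Take $L=e^{ct/3}$.
\end{proof}

\begin{remark}\label{rem:sharp}
Consider (D) with $\rho_b$ and all $f_k$ constant, and $\nu=0$. Then $\mu=\delta_b$. Take $\rho_0\equiv K>b$. Since $G_\omega=M_\omega=0$, the identity \eqref{ent} shows that $b\le\rho\le K$ at all times, so \eqref{weak} holds. Test it with the first Dirichlet eigenfunction $\varphi>0$, with eigenvalue $\lambda_1$:
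\[
\E\int\varphi(\rho(t)-b)\ge e^{-\lambda_1a_Kt}(K-b)\int\varphi,\qquad a_K=\sup_{[b,K]}\big(\Phi'+\tfrac12F_1\sigma'^2\big).
\]
So for no $m$ can the decay in \eqref{main2} be faster than exponential in general. For the classical equation, $a_K$ is bounded in $K$. Hence no bound can be uniform in $\rho_0$, and the constant in the first estimate of \cite[Theorem 1.2]{PW} must also depend on $\rho_0$.
\end{remark}

\subsection{Zero boundary data}

\begin{proof}[Proof of Theorem \ref{thm:abs}]
Part (iv) is Lemma \ref{lem:root}. For the other parts, write $X_t=\|\rho(t)\|_1$. We have $\sigma^2\le\xi\Psi=o(\xi)$ near zero, so the terms in \eqref{cut} vanish in the limit for every $w$. Also $\Phi\ge\Theta^2/\xi\ge c\,\xi^m$ for $\xi\ge1$.

\textbf{Step 1: Dissipation.} Take $h=\phi_\beta\zeta_M$ and $w\ge0$ in \eqref{ren}. Drop the term $-\int w\phi_\beta'\,dq\le0$ and let $\beta\to0$. With $w=1$ and $M\to\infty$, we see that $X$ is non-increasing.

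Next take $w=C_\lambda-e^{\lambda x\cdot\mathbf e}\ge0$. For $g=\Phi,\Psi,\nu$ we have
\[
\{\zeta_Mg'\}=\int_\R g(\rho\wedge k)|\zeta_M'(k)|\,dk .
\]
Moreover $|\zeta_M\sigma\sigma'|(\rho)\le C\{\zeta_M(\Phi+\Psi)'\}$, because $\zeta_M$ is non-increasing. By Assumption \ref{as:abs}, the first integrand in \eqref{L2} is at most
\[
e^{\lambda x\cdot\mathbf e}\int_\R\Big((C\lambda-c\lambda^2)(\Phi+\Psi)-c\lambda|\nu|\Big)(\rho\wedge k)\,|\zeta_M'(k)|\,dk\le-cA(\rho)\one_{\{\rho\le M\}},
\]
once $\lambda$ is large. Letting $M\to\infty$, we obtain for every solution
\begin{equation}\label{diss}
\E\int_0^\infty\!\int A(\rho)\,dt\le C\,\E X_0 .
\end{equation}

\textbf{Step 2: The upper bounds in (i) and (ii).} Let $a(\xi)=\xi^\theta$ for $\xi\le1$ and $a(\xi)=\xi^{m-1}$ for $\xi\ge1$. This function is non-decreasing, and $A(\xi)\ge c\,\xi a(\xi)$. Put $y(t)=\E X_t$. The set $\{\rho\ge y/(2|U|)\}$ carries at least half of the mean mass, so $\E\int A(\rho)\ge c\,y\,a(y)$. Restarting \eqref{diss} at time $s$ gives $\int_s^\infty y\,a(y)\,dt\le Cy(s)$. Since $y$ is non-increasing, it needs time at most $C/a(x)$ to pass from $x$ to $x/2$. Summing over dyadic $x$ gives the stated bounds.

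\textbf{Step 3: Extinction.} For $x\in2^{\mathbb Z}$, let $\mathcal T_x$ be the time that $X$ spends in $(x/2,x]$. The extinction time is $\sum_x\mathcal T_x$. To bound $\E\mathcal T_x$ we may assume $X_0\le x$, by Remark \ref{rem:restart}. If $x\ge1$, then $\int A(\rho)\ge cx^m$ while $X>x/2$. So \eqref{diss} gives $\E\mathcal T_x\le Cx^{1-m}$.

Let $x<1$ and $k\in(0,1]$. Choose a smooth $\omega$ with $\one_{[k/2,k]}\le\omega\le\one_{[k/4,2k]}$ and $|\omega'|\le C/k$. Then $H_\omega(0)\le2x$ and
\[
|G_\omega|\le C|\{\rho>k/4\}|\le Ck^{-1}\int A(\rho).
\]
By \eqref{ent} and \eqref{diss}, $\E\int_0^\infty D_\omega\,dt\le Cx/k$. We have $|\{\rho>k\}|\le x/k$, and \eqref{sob} gives $k^{2\ell}|\{\rho>k\}|^{1-\kappa}\le CD_\omega$. Hence
\[
\E\int_0^\infty|\{\rho>k\}|\,dt\le Cx^{1+\kappa}k^{-2\ell-2}.
\]
Splitting the mass at the levels $k$ and $1/k$ gives
\[
X\le C(k^{|\theta|}+k^{m-1})\int A(\rho)+k^{-1}|\{\rho>k\}| .
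\]
Integrating in time, we get $\E\mathcal T_x\le C(k^{|\theta|}+k^{m-1}+x^\kappa k^{-2\ell-3})$. For $k=x^{\kappa/(2\ell+4)}$ this is at most a constant times a positive power of $x$. So $\sum_x\E\mathcal T_x\le C$ for every solution. Markov's inequality and repeated restarting give the exponential tail in (iii).

\textbf{Step 4: The lower bounds.} Let $w=(r^2-|x-x_0|^2)_+^3$, where the closed ball $\bar B(x_0,r)\subset U$ carries some of the initial mass. Take $h=\phi_\beta(1-\phi_k)$ with $k\le1$ in \eqref{ren}. The measure term at level $k$ is non-negative. The one at level $\beta$ vanishes along a sequence $\beta\to0$, by Definition \ref{def:sol}(6). Put
\[
y(t)=\E\int w\{1-\phi_k\},\qquad u=\{(1-\phi_k)\Phi'\}+\tfrac12F_1\{(1-\phi_k)\sigma'^2\}.
\]
Then $\{1-\phi_k\}\asymp\rho\wedge k$ and $0\le u\le C(\rho\wedge k)^{1+\theta}$. Using $|\sigma\sigma'|\le CA$ and $\sigma^2\le\xi A$ in \eqref{L2}, we find
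\begin{equation}\label{lower}
y(t)-y(s)\ge\E\int_s^t\!\int\Big(u\,\Delta w-C(\rho\wedge k)^{1+\theta}(|\nabla w|+w)\Big).
\end{equation}
From here on the constants depend on $\rho_0$. If $\theta>0$, then $y(0)\ge ck$, and \eqref{lower} gives $y(t)\ge ck-Ctk^{1+\theta}$. Taking $k=c't^{-1/\theta}$ with $c'$ small proves (i).

If $\theta=0$, take $k=1$, so that $u\asymp\rho\wedge1$. For every $C$ there is $C'$ with $\Delta w-C|\nabla w|\ge-C'w$, because the left side is non-negative near the boundary of the ball. Then \eqref{lower} gives $y(t)-y(s)\ge-C\int_s^ty$. Hence $y(t)\ge y(0)e^{-Ct}$, which proves (ii).
\end{proof}

\end{document}
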